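\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{An elementary proof of the large deviation principle for the largest eigenvalue and its eigenvector in spiked Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a GOE or GUE matrix plus a rank-one perturbation. Biroli and Guionnet proved a joint large deviation principle for its largest eigenvalue and the component of the corresponding eigenvector along the perturbation, and located the second eigenvalue during these deviations. We give a short proof of their theorem. It uses neither spherical integrals nor any earlier large deviation result on random matrices. The main observation is that an exponential tilt of a Schur complement amounts exactly to a shift of its spectral parameter.
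\end{abstract}

\section{Introduction}

Large deviations of the spectrum of a random matrix were first understood for the Gaussian ensembles, whose eigenvalues have an explicit density. In dimension $N$, the empirical measure deviates at speed $N^2$ \cite{BAG} and the largest eigenvalue at speed $N$ \cite{BADG}. Many later results on extreme eigenvalues go through the asymptotics of spherical integrals, found by A. Guionnet and M. Ma\"ida \cite{GuMa}. This is the case for rank-one deformations of Gaussian matrices \cite{Ma} and for Rademacher matrices \cite{GuHu}.

Eigenvectors enter the picture when a rank-one perturbation of strength $\theta$ singles out a direction. For $\theta>1$ the largest eigenvalue leaves the bulk \cite{BBP,Pe}, and its eigenvector becomes correlated with that direction. G. Biroli and A. Guionnet \cite{BG} determined the joint large deviations of this eigenvalue and this correlation. Their result has since been extended and applied to the saddles of random energy landscapes \cite{Ros}. Its proof rests on three substantial theorems: the asymptotics of spherical integrals in the presence of an outlier \cite{GuMa}, their continuity \cite{Ma}, and the large deviation principle of \cite{BADG}. N. Noiry and A. Rouault \cite{NR} obtained, from sum rules, the large deviations of the whole spectral measure in the direction of the perturbation. The top atom is not a continuous function of that measure, so the result of \cite{BG} does not follow by contraction.

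In this article we prove the main theorem of \cite{BG} without these tools. Besides the Gaussian density, we use only Wigner's theorem, the convergence of the largest eigenvalue of the unperturbed matrix, and Gaussian concentration. Removing the top eigenvector leaves a smaller spiked matrix, and everything reduces to the probability that its spectrum lies below a given level. This is the probability that one scalar, a Schur complement, is positive. We compute it from an exact change of measure, identity \eqref{tilt} below, and the law of large numbers.

Several ingredients come from earlier work. The removal of the top eigenvector is the analogue, for quadratic forms, of the Kac--Rice computation of G. Ben Arous, S. Mei, A. Montanari and M. Nica \cite{BMMN}, who take the required probability from \cite{Ma}. It is also the starting point of J. Boursier and A. Guionnet \cite{BoGu}. They treat the extreme eigenvalue of much more general deformations, and determine that probability by solving a functional fixed point equation. Reducing outliers to quadratic forms in the resolvent is classical, and is used for large deviations in \cite{BGGM,MP}. The change of measure is Cram\'er's, and Gaussian changes of variance of the same kind underlie \cite{GuMa}. Concentration of linear statistics is from \cite{GZ}. Our contribution is to notice that the Schur complements at different levels form a single exponential family. This makes the change of measure explicit, and leaves no fixed point equation to solve.

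\section{Main results}

Let $\beta\in\{1,2\}$. We denote by $X_n$ an $n\times n$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix with density proportional to $\exp\{-\frac{\beta N}{4}\Tr X^2\}$. The scale is always $N$, and $n$ will be $N$, $N-1$ or $N-2$. For $\theta\ge0$ let
$$Y=X_N+\theta e_1e_1^*.$$
By invariance, any other unit vector could replace $e_1$. Let $\lambda_N\ge\cdots\ge\lambda_1$ be the eigenvalues of $Y$, let $v_N$ be a unit eigenvector for $\lambda_N$, and put $u_N=|v_N(1)|^2$.

With $\sigma$ the semi-circle law on $[-2,2]$, we set, for $x\ge2$ and $\tau\ge0$,
$$G(x)=\int\frac{d\sigma(t)}{x-t},\qquad \Phi(x)=\int\ln|x-t|\,d\sigma(t),\qquad
\rho(\tau)=\begin{cases}2&\text{if }\tau\le1,\\ \tau+1/\tau&\text{if }\tau>1.\end{cases}$$
As in \cite{BG}, let
$$J(\sigma,t,y)=\begin{cases}t^2&\text{if }2t\le G(y),\\[2pt]
ty-\frac12-\frac12\ln(2t)-\frac12\Phi(y)&\text{if }2t>G(y),\end{cases}$$
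and, on $S=[2,\infty)\times[0,1]$,
\begin{equation}\label{varpb}
I(x,u)=\frac{x^2}{4}-\frac{\theta xu}{2}-\Phi(x)-\frac12\ln(1-u)
-\sup_{2\le y\le x}\Big\{J\Big(\sigma,\frac{\theta(1-u)}2,y\Big)-\frac{y^2}{4}+\Phi(y)\Big\}.
\end{equation}
Finally, $B_\delta(x,u)$ is the set of $(x',u')\in\R\times[0,1]$ with $|x'-x|\le\delta$ and $|u'-u|\le\delta$.

\begin{theo}[Biroli--Guionnet]\label{main}
\textup{(i)} The law of $(\lambda_N,u_N)$ satisfies a large deviation principle on $\R\times[0,1]$ in the scale $N$. Its good rate function $I_\beta$ equals $\beta(I-\inf_S I)$ on $S$ and $+\infty$ elsewhere.

\textup{(ii)} For $(x,u)\in S$, the supremum in \eqref{varpb} is attained only at $y_*=x\wedge\rho(\theta(1-u))$, and the second eigenvalue converges to $y_*$ during the deviation to $(x,u)$. Precisely, for each $\varepsilon>0$ there is $c>0$ such that, for every small enough $\delta>0$ and all large $N$,
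$$\Pp\big(|\lambda_{N-1}-y_*|>\varepsilon\ \big|\ (\lambda_N,u_N)\in B_\delta(x,u)\big)\le e^{-cN}.$$
If $x>2$, the same bound holds conditionally on $(\lambda_N,u_N)=(x,u)$.
\end{theo}

The bounds in (ii) are summable, so the Borel--Cantelli lemma gives the almost sure convergence stated in \cite{BG}, however the conditioned matrices are coupled. The extensions of \cite{BG} to several eigenvalues and to Wishart matrices are not discussed here.

The proof produces the rate function without a supremum. Put
$$s_\tau(t)=t-G(t)-\tau=\frac1{G(t)}-\tau .$$
Since $G$ decreases from $G(2)=1$ to $0$, the function $s_\tau$ is negative on $[2,\rho(\tau))$ and positive on $(\rho(\tau),\infty)$. Define
$$L(x,\tau)=-\frac12\int_x^{x\vee\rho(\tau)}s_\tau(t)\,dt,\qquad x\ge2 .$$
This function is continuous in $(x,\tau)$. It is strictly decreasing in $x$ on $[2,\rho(\tau)]$ and vanishes for $x\ge\rho(\tau)$. From now on, $\tau=\theta(1-u)$ whenever $u$ is present. On $S$ we set
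\begin{equation}\label{K}
K(x,u)=V(x,u)-\frac12\ln(1-u)-\Phi(x)+L(x,\tau),\qquad V(x,u)=\frac{x^2}4-\frac{\theta xu}2-\frac{\tau^2}4,
\end{equation}
and $K=+\infty$ elsewhere. We prove the theorem with $K$ in place of $I$, and check in Section \ref{study} that $I=K+\frac12$.

\section{Strategy of the proof}

We use the following textbook facts, see \cite[Chapters 2--4]{AGZ}.
\begin{itemize}
\item \emph{Weyl's formula.} In the coordinates $U\diag(\lambda)U^*$, the Lebesgue measure on symmetric or Hermitian matrices is proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta d\lambda\,dU$, where $dU$ is the Haar measure.
\item \emph{Typical behavior.} For Lipschitz $f$, $\frac1N\Tr f(X_n)$ converges to $\sigma(f)=\int f\,d\sigma$ in probability and in mean. Moreover $\lambda_{\max}(X_n)\to2$ in probability.
\item \emph{Gaussian concentration.} If $\varphi$ is $\ell$-Lipschitz for the Hilbert--Schmidt norm, then
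\begin{equation}\label{conc}
\E e^{r(\varphi(X_n)-\E\varphi(X_n))}\le e^{r^2\ell^2/(\beta N)},\qquad r\in\R .
\end{equation}
This applies to $\lambda_{\max}$ with $\ell=1$, and to $\Tr f$ with $\ell=\sqrt N\|f\|_{\rm Lip}$.
\end{itemize}

Let $\Pp_\tau$ be the law of $Z=X_{N-1}+\tau e_1e_1^*$. We write $Z<x$ for $\lambda_{\max}(Z)<x$, and set
$$D_N(x,\tau)=\E_\tau\big[\det(x-Z)^\beta\,1_{Z<x}\big].$$
As $D_N(x,\tau)=\E_\tau\prod_i(x-\lambda_i(Z))_+^\beta$, it is non-decreasing in $x$ and non-increasing in $\tau$.

\begin{lemma}\label{density}
The law of $(\lambda_N,u_N)$ is $\nu_N/C_N$, where $C_N$ is the total mass of
$$d\nu_N(x,u)=u^{\frac\beta2-1}(1-u)^{\frac{\beta(N-1)}2-1}\,e^{-\beta NV(x,u)}\,D_N(x,\tau)\,dx\,du .$$
Given $(\lambda_N,u_N)=(x,u)$, the other eigenvalues of $Y$ are distributed as those of $Z$ under
\begin{equation}\label{cond}
\frac{\det(x-Z)^\beta\,1_{Z<x}}{D_N(x,\tau)}\,d\Pp_\tau(Z).
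\end{equation}
\end{lemma}

\begin{proof}
For a unit vector $v$, put $u=|v(1)|^2$. Choose measurably an orthogonal or unitary matrix $U_v$ whose first column is $v$ and whose second column is the normalized projection of $e_1$ on $v^\perp$. Then $U_v^*e_1=(\overline{v(1)},\sqrt{1-u},0,\dots,0)$.

A Haar matrix can be written $U_v\diag(1,U')$, with $v$ uniform on the sphere and $U'$ an independent Haar matrix. Hence Weyl's formula, used in dimension $N$ and then in dimension $N-1$, gives
$$Y=U_v\begin{pmatrix}x&0\\0&Z\end{pmatrix}U_v^*,\qquad dY\propto\det(x-Z)^\beta\,1_{Z<x}\,dx\,dZ\,dv .$$
In these coordinates $Y_{11}=xu+(1-u)Z_{11}$, so that
$$\Tr(Y-\theta e_1e_1^*)^2=4V(x,u)+\theta^2+\Tr(Z-\tau e_1e_1^*)^2 .$$
It remains to recall that, under $dv$, the variable $u$ has the Beta law with parameters $\beta/2$ and $\beta(N-1)/2$.
\end{proof}

We shall see that the determinant in $D_N$ contributes $e^{\beta N\Phi(x)}$ and the indicator contributes $e^{-\beta NL(x,\tau)}$. Laplace's method then yields \eqref{K}.

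\section{Asymptotics of the determinant}

In this section $\tau\in[0,\theta]$. We first show that linear statistics can be replaced by their limit on any event.

\begin{lemma}\label{linear}
Let $H=X_n+\tau e_1e_1^*$, let $f$ be Lipschitz and let $p>1$. Uniformly in $\tau$ and in the event $A$,
\begin{equation}\label{holder}
e^{N\sigma(f)-o(N)}\,\Pp(A)^p\le\E\big[e^{\Tr f(H)}1_A\big]\le e^{N\sigma(f)+o(N)}\,\Pp(A)^{1/p}.
\end{equation}
Moreover, for $y<2$, the probability that $H$ has at most one eigenvalue above $y$ is superexponentially small, that is, $O(e^{-kN})$ for every $k$.
\end{lemma}

\begin{proof}
The perturbation changes $\Tr f$ by $O(\sqrt N)$, so $\E\Tr f(H)=N\sigma(f)+o(N)$. By \eqref{conc}, each exponential moment of $R=\Tr f(H)-\E\Tr f(H)$ is bounded uniformly in $N$ and $\tau$. H\"older's inequality, applied to $e^R\cdot1_A$ and to $1_A=(e^R1_A)^{1/p}\cdot e^{-R/p}$, gives \eqref{holder}.

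For the last claim take $g(t)=(t-y)_+\wedge1$, so that $\sigma(g)>0$. For any $k>0$, the probability in question is at most $e^k\,\E e^{-k\Tr g(H)}=e^{-kN\sigma(g)+o(N)}$.
\end{proof}

The next lemma is the heart of the proof. The value of the limit is known from \cite{Ma}, see also \cite{BMMN}.

\begin{lemma}\label{tail}
For $x>2$,
$$\lim_{N\to\infty}\frac1{\beta N}\ln\Pp_\tau(Z<x)=-L(x,\tau).$$
If $x>\rho(\tau)$, then $\Pp_\tau(Z<x)\to1$.
\end{lemma}

\begin{proof}
Write
$$Z=\begin{pmatrix}a&b^*\\ b&M\end{pmatrix}.$$
The three blocks are independent. The entry $a$ is Gaussian with mean $\tau$ and variance $2/(\beta N)$, the vector $b$ has i.i.d.\ real or complex Gaussian entries with $\E|b_i|^2=1/N$, and $M$ is a copy of $X_{N-2}$. On $\{M<z\}$ define
$$T_z=z-a-b^*(z-M)^{-1}b,\qquad F(z)=e^{\beta N(z-\tau)^2/4}\det(z-M)^{-\beta/2}.$$
By Schur's criterion, $Z<x$ if and only if $M<x$ and $T_x>0$.

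\smallskip
\emph{Law of large numbers.} Given $M$, the form $b^*(z-M)^{-1}b$ has mean $\frac1N\Tr(z-M)^{-1}$ and variance $\frac2{\beta N^2}\Tr(z-M)^{-2}$. The typical behavior of $M$ therefore gives, for $z\ge x>2$ and in probability,
\begin{equation}\label{lln}
T_z\to s_\tau(z),\qquad
\frac1{\beta N}\ln\frac{F(z)}{F(x)}\to\frac{(z-\tau)^2-(x-\tau)^2}4-\frac{\Phi(z)-\Phi(x)}2=\frac12\int_x^zs_\tau .
\end{equation}
If $x>\rho(\tau)$ then $s_\tau(x)>0$, which proves the second claim.

\smallskip
\emph{Change of measure.} Fix $M<x$, with eigenvalues $\mu_i$. Integrating over $a$, and over $b$ in an eigenbasis of $M$, we find for all $r>\lambda_{\max}(M)-x$
$$\E\big[e^{\beta NrT_x/2}\,\big|\,M\big]=e^{\beta N(2r(x-\tau)+r^2)/4}\prod_i\Big(1+\frac r{x-\mu_i}\Big)^{-\beta/2}=\frac{F(x+r)}{F(x)} .$$
Let $z\ge x$ and tilt the conditional law of $T_x$ by the density $\frac{F(x)}{F(z)}e^{\beta N(z-x)T_x/2}$. The tilted law has Laplace transform $F(z+r)/F(z)$, so it is the conditional law of $T_z$. Undoing the tilt and averaging over $M$, we obtain
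\begin{equation}\label{tilt}
\Pp_\tau(Z<x)=\E\Big[1_{M<x}\,\frac{F(z)}{F(x)}\,e^{-\beta N(z-x)T_z/2}\,1_{T_z>0}\Big],\qquad z\ge x .
\end{equation}

\emph{Upper bound.} Take $z=x\vee\rho(\tau)$ and bound the last two factors in \eqref{tilt} by one. The ratio $(x-t)/(z-t)$ is non-increasing in $t<x$, so
$$\Pp_\tau(Z<x)\le e^{\beta N((z-\tau)^2-(x-\tau)^2)/4}\;\E e^{\Tr f(M)},\qquad f(t)=\frac\beta2\ln\frac{x-(t\wedge2)}{z-(t\wedge2)} .$$
The function $f$ is Lipschitz and $\sigma(f)=\frac\beta2(\Phi(x)-\Phi(z))$. By Lemma \ref{linear}, the right-hand side is $e^{-\beta NL(x,\tau)+o(N)}$.

\smallskip
\emph{Lower bound.} Take $z>x\vee\rho(\tau)$, so that $s_\tau(z)>0$. By \eqref{lln}, with probability tending to one we have $M<x$ and $0<T_z<2s_\tau(z)$, and $\frac1{\beta N}\ln(F(z)/F(x))$ is as close to its limit as we wish. Restricting \eqref{tilt} to this event gives
$$\liminf_{N\to\infty}\frac1{\beta N}\ln\Pp_\tau(Z<x)\ge\frac12\int_x^zs_\tau-(z-x)s_\tau(z).$$
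Let $z\downarrow x\vee\rho(\tau)$. The last term tends to zero, because either $z\to x$, or $z\to\rho(\tau)>2$ and $s_\tau(\rho(\tau))=0$.
\end{proof}

\begin{lemma}\label{det}
For $x>2$, $\displaystyle\lim_{N\to\infty}\frac1{\beta N}\ln D_N(x,\tau)=\Phi(x)-L(x,\tau)$.
\end{lemma}

\begin{proof}
For $2\le y<x$, the function $f_y(t)=\beta\ln(x-(t\wedge y))$ is Lipschitz and $\sigma(f_y)=\beta\Phi(x)$. For $2<y<x$,
$$e^{\Tr f_y(Z)}1_{Z<y}\le\det(x-Z)^\beta1_{Z<x}\le e^{\Tr f_2(Z)}1_{Z<x}.$$
By Lemmas \ref{linear} and \ref{tail}, all limit points lie between $\Phi(x)-pL(y,\tau)$ and $\Phi(x)-L(x,\tau)/p$. Let $p\downarrow1$ and $y\uparrow x$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We write $B_\delta=B_\delta(x,u)$, and denote by $\tau_-\le\tau_+$ the extreme values of $\tau'=\theta(1-u')$ for $(x',u')\in B_\delta$. Both tend to $\tau$ as $\delta\to0$.

\paragraph{The large deviation principle.}
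When $Z<x$ we have $\det(x-Z)\le e^{\Tr(x-Z)}$. Since $\Tr Z$ is Gaussian with mean $\tau\ge0$ and variance at most $2/\beta$, this gives $D_N(x,\tau)\le e^{\beta N|x|+\beta}$. As $V$ grows quadratically in $x$, the measures $\nu_N$ are exponentially tight and $C_N\le e^{O(N)}$.

We claim that for every $(x,u)\in\R\times[0,1]$,
\begin{equation}\label{local}
\lim_{\delta\to0}\liminf_{N\to\infty}\frac{\ln\nu_N(B_\delta)}{\beta N}
=\lim_{\delta\to0}\limsup_{N\to\infty}\frac{\ln\nu_N(B_\delta)}{\beta N}=-K(x,u).
\end{equation}
If $x<2$ and $\delta$ is small, then $\nu_N(B_\delta)\le C_N\Pp(\lambda_N\le x+\delta)$ is superexponentially small by Lemma \ref{linear}.

Let $x\ge2$. By monotonicity, $D_N(x',\tau')\le D_N(x+\delta,\tau_-)$ on $B_\delta$, and $D_N(x',\tau')\ge D_N(x+\delta/2,\tau_+)$ on the part of $B_\delta$ where $x'\ge x+\delta/2$. Lemma \ref{det} applies to both bounds. The integral of the Beta weight over $|u'-u|\le\delta$ is $(1-(u-\delta)_+)^{\beta N/2}e^{o(N)}$. The continuity of $V$, $\Phi$ and $L$ now gives \eqref{local}, including when $x=2$ or $u\in\{0,1\}$.

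By the usual finite covering argument, \eqref{local} and exponential tightness imply the large deviation bounds for $\nu_N$ on all open and closed sets, with rate $\beta K$. See \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, whose proofs do not need the measures to be normalized. Applied to the whole space, these bounds give $\frac1{\beta N}\ln C_N\to-\inf K$. Hence $\nu_N/C_N$ satisfies the large deviation principle with rate function $\beta(K-\inf K)$. This function is good, because $K:S\to(-\infty,\infty]$ is continuous and tends to infinity with $x$, uniformly in $u$.

\paragraph{The second eigenvalue.}
Let $y_*=x\wedge\rho(\tau)$. If $x=2$ and $\delta<\varepsilon$, the conditioning forces $\lambda_{N-1}\le2+\varepsilon$. The probability that $\lambda_{N-1}<2-\varepsilon$ is superexponentially small by Lemma \ref{linear}, whereas $B_\delta$ has probability at least $e^{-O(N)}$ by the lower bound just proved. This settles the case $x=2$.

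Let $x>2$. Decreasing $\varepsilon$ if necessary, assume $y_*-\varepsilon\ne2$, and put
$$A=\{Z<x+\delta,\ |\lambda_{\max}(Z)-y_*|>\varepsilon\}.$$
There is $\eta>0$ such that, for every small $\delta$ and all large $N$,
\begin{equation}\label{gap}
\sup_{\tau_-\le\tau'\le\tau_+}\Pp_{\tau'}(A)\le e^{-\beta N(L(x,\tau)+\eta)} .
\end{equation}
Indeed, consider the two sides of $y_*$.
\begin{itemize}
\item Deviations to the left have probability at most $\Pp_{\tau_-}(Z<y_*-\varepsilon)$. This is superexponentially small if $y_*-\varepsilon<2$. Otherwise Lemma \ref{tail} gives it the rate $L(y_*-\varepsilon,\tau_-)$, which tends as $\delta\to0$ to $L(y_*-\varepsilon,\tau)>L(y_*,\tau)=L(x,\tau)$.
\item Deviations to the right are excluded from $A$ if $y_*=x$ and $\delta<\varepsilon$. If instead $y_*=\rho(\tau)<x$, then $L(x,\tau)=0$. For small $\delta$, Lemma \ref{tail} gives $\Pp_{\tau_+}(Z<y_*+\varepsilon/2)\to1$. By \eqref{conc}, it follows that $\E_{\tau_+}\lambda_{\max}(Z)\le y_*+\varepsilon/2+o(1)$, and then that $\Pp_{\tau_+}(\lambda_{\max}(Z)>y_*+\varepsilon)\le e^{-\beta N\varepsilon^2/16+o(N)}$. The same bound holds for $\tau'\le\tau_+$ by monotonicity.
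\end{itemize}

Now use \eqref{cond}, and Lemma \ref{linear} with $f(t)=\beta\ln(x+\delta-(t\wedge2))$. Uniformly in $(x',u')\in B_\delta$,
$$\Pp\big(|\lambda_{N-1}-y_*|>\varepsilon\ \big|\ (\lambda_N,u_N)=(x',u')\big)\le\frac{e^{\beta N\Phi(x+\delta)+o(N)}\,\Pp_{\tau'}(A)^{1/p}}{D_N(x-\delta,\tau_+)} .$$
By \eqref{gap} and Lemma \ref{det}, this is at most $e^{-\beta N\eta/2}$ for $p$ close to one, $\delta$ small and $N$ large. Taking $(x',u')=(x,u)$, or averaging over $B_\delta$, gives the two bounds in (ii). Together with Lemma \ref{ident} below, this proves the theorem. \qed

\section{Study of the rate function}\label{study}

It remains to match \eqref{K} with \eqref{varpb}, which is a matter of calculus.

\begin{lemma}\label{ident}
Let $h(y)=J(\sigma,\tau/2,y)-y^2/4+\Phi(y)$. On $[2,x]$, the function $h$ has the unique maximizer $x\wedge\rho(\tau)$, and its maximum is $\tau^2/4-1/2-L(x,\tau)$. Consequently $I=K+\frac12$ on $S$.
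\end{lemma}

\begin{proof}
For $y\ge2$ we have
\begin{equation}\label{sc}
y=G(y)+\frac1{G(y)},\qquad \Phi(y)=\frac{G(y)^2}2-\ln G(y).
\end{equation}
The first identity is the usual equation for $G$. In the second, both sides have derivative $G$ and are $\ln y+o(1)$ at infinity. By \eqref{sc}, the two expressions for $J(\sigma,\tau/2,y)$ agree when $\tau=G(y)$, so $h$ is continuous. For $y>2$,
$$h'(y)=G(y)-\frac y2<0\quad\text{if }\tau<G(y),\qquad h'(y)=-\frac12s_\tau(y)\quad\text{if }\tau>G(y).$$
When $\tau>1$ only the second case occurs, and when $\tau\le1$ both expressions are negative. Thus $h$ increases strictly on $[2,\rho(\tau)]$ and decreases strictly afterwards, and
$$\max_{[2,x]}h=h(x\wedge\rho(\tau))=h(\rho(\tau))-L(x,\tau).$$
If $\tau\le1$, then $h(2)=\tau^2/4-1+\Phi(2)=\tau^2/4-1/2$. If $\tau>1$, then $G(\rho(\tau))=1/\tau$, and \eqref{sc} gives
$$h(\rho(\tau))=\frac{\tau^2}2+\frac1{4\tau^2}-\frac14\Big(\tau+\frac1\tau\Big)^2=\frac{\tau^2}4-\frac12 .\qedhere$$
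\end{proof}

The shape of the rate function described in \cite{BG} can be read from \eqref{K}. For $\theta>0$ and $u<1$,
$$\partial_uK(x,u)=\frac\theta2\Big(\tau+\frac1\tau-\big(x\vee\rho(\tau)\big)\Big).$$
For fixed $x>2$, this gives up to three regimes as $u$ increases from $0$ to $1$.
\begin{enumerate}
\item While $\theta(1-u)\ge1/G(x)$, the rate function is constant, and the second eigenvalue is at $x$.
\item While $G(x)<\theta(1-u)<1/G(x)$, the rate function decreases. The second eigenvalue is at $\rho(\theta(1-u))$, which is outside the bulk exactly when $u<1-1/\theta$.
\item Once $\theta(1-u)<G(x)$, the rate function increases, and the second eigenvalue is at $2$.
\end{enumerate}
In particular, the minimum over $u$ is attained at $(1-G(x)/\theta)_+$.

\begin{thebibliography}{99}

\bibitem{BAG} G. Ben Arous and A. Guionnet. Large deviations for Wigner's law and Voiculescu's non-commutative entropy. \emph{Probab. Theory Related Fields}, 108:517--542, 1997.

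\bibitem{BADG} G. Ben Arous, A. Dembo and A. Guionnet. Aging of spherical spin glasses. \emph{Probab. Theory Related Fields}, 120:1--67, 2001.

\bibitem{GuMa} A. Guionnet and M. Ma\"ida. A Fourier view on the $R$-transform and related asymptotics of spherical integrals. \emph{J. Funct. Anal.}, 222:435--490, 2005.

\bibitem{Ma} M. Ma\"ida. Large deviations for the largest eigenvalue of rank one deformations of Gaussian ensembles. \emph{Electron. J. Probab.}, 12:1131--1150, 2007.

\bibitem{GuHu} A. Guionnet and J. Husson. Large deviations for the largest eigenvalue of Rademacher matrices. \emph{Ann. Probab.}, 48(3), 2020.

\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.}, 33:1643--1697, 2005.

\bibitem{Pe} S. P\'ech\'e. The largest eigenvalue of small rank perturbations of Hermitian random matrices. \emph{Probab. Theory Related Fields}, 134:127--173, 2006.

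\bibitem{BG} G. Biroli and A. Guionnet. Large deviations for the largest eigenvalues and eigenvectors of spiked Gaussian random matrices. \emph{Electron. Commun. Probab.}, 25, no. 70, 2020. arXiv:1904.01820.

\bibitem{Ros} V. Ros. Distribution of rare saddles in the $p$-spin energy landscape. arXiv:1912.04708.

\bibitem{NR} N. Noiry and A. Rouault. Large deviations for spectral measures of some spiked matrices. arXiv:2009.12541.

\bibitem{BMMN} G. Ben Arous, S. Mei, A. Montanari and M. Nica. The landscape of the spiked tensor model. \emph{Comm. Pure Appl. Math.}, 72:2282--2330, 2019.

\bibitem{BoGu} J. Boursier and A. Guionnet. Large deviations for the smallest eigenvalue of a deformed GOE with an outlier. arXiv:2408.09256.

\bibitem{BGGM} F. Benaych-Georges, A. Guionnet and M. Ma\"ida. Large deviations of the extreme eigenvalues of random deformations of matrices. \emph{Probab. Theory Related Fields}, 154:703--751, 2012.

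\bibitem{MP} P. Mergny and M. Potters. Right large deviation principle for the top eigenvalue of the sum or product of invariant random matrices. arXiv:2201.11836.

\bibitem{GZ} A. Guionnet and O. Zeitouni. Concentration of the spectral measure for large matrices. \emph{Electron. Commun. Probab.}, 5:119--136, 2000.

\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\end{thebibliography}

\end{document}
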